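# Explosion and typical distances in scale-free spatial graphs: a short proof by mass transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give i.i.d. lengths to the edges of a geometric inhomogeneous random graph, a hyperbolic random graph or scale-free percolation. Komjáthy and Lodewijks proved that, for degree exponent $\tau\in(2,3)$ and explosive lengths, the weighted distance between two typical vertices converges to the sum of two independent explosion times. We give a short, self-contained proof for all three models.

The difficult step is to show that the hubs of the graph can be reached by the explosion time. We deduce this from the mass transport principle by resampling a single vertex. The rest of the proof is one union bound and a coupling in balls of fixed radius. The existence, uniqueness and size of the giant component follow along the way.

## 1. Introduction

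Many real networks have heavy-tailed degrees, short distances and many triangles. Three spatial models with these features are hyperbolic random graphs (HRG) [15], scale-free percolation (SFP) [5] and geometric inhomogeneous random graphs (GIRG) [4]. In each, a vertex has a position and a power-law weight, and edges favour pairs that are close or heavy. To model the spread of information, one gives the edges i.i.d. lengths, copies of a random variable $L\ge0$, and studies the resulting distance $d_L$.

When the degree exponent $\tau$ lies in $(2,3)$, infinitely many vertices may lie within finite distance of the source. This is called *explosion*. The criterion for it goes back to work on branching processes [1], and here it reads

$$\mathbf I(L):=\int_1^\infty F_L^{(-1)}\big(\exp(-e^y)\big)\,dy<\infty .\tag{1.1}$$

For such lengths, typical distances converge to the sum of two independent explosion times in the configuration model [2] and in preferential attachment graphs [11]. Van der Hofstad and Komjáthy [10] proved the lower bound for SFP and conjectured convergence for SFP and GIRG. Komjáthy and Lodewijks [14] proved the convergence, also for HRG.

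The obstacle, identified in [10], is the upper bound. A typical heavy vertex is cheaply connected to the other hubs, but the vertices on the fastest path to infinity are not typical. The proof in [14] follows that path to a heavy vertex, which exists because graphs with bounded weights do not explode. It then joins two such vertices by weight-dependent percolation and two merged systems of boxes. Its lower bound uses branching random walks in random environment, and it imports results on the giant and infinite components.

Komjáthy, Lapinskas and Lengler [13] later gave another argument, designed for degree-penalised lengths. It approximates the explosion time in neighbourhoods of bounded weight, while keeping the edges between heavy vertices independent. It is preceded by a separate multi-scale construction of the giant component.

*Our contribution* is a proof that needs none of these constructions. Suppose that an explosive path could stay away from the hubs. After resampling one vertex, that vertex would be the only cheap way to the hubs for infinitely many others, and the mass transport principle forbids this. The argument is the same on the lattice and in the continuum, and it covers threshold models. Informally, the result is the following.

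> **Theorem 1.1 (Meta-theorem).** Let $\tau\in(2,3)$ and $\mathbf I(L)<\infty$. In GIRG and HRG, the $L$-distance between two uniform vertices of the giant component converges in distribution to the sum of two i.i.d. finite explosion times. In SFP the same holds for the origin and a vertex tending to infinity.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $F_L^{(-1)}(y)=\inf\{t:\mathbb P(L\le t)\ge y\}$, and "whp" means with probability tending to one. We identify vertices with their positions, and $B(x,r)$ is the closed Euclidean ball. The *length* of an edge $e$ is $L_e$, and its *span* is the Euclidean distance between its endpoints. Paths are self-avoiding, and $\inf\varnothing=\infty$. The positive constants $c,C$ may change from line to line.

## 2. Model and results

We rescale space so that vertices have density one.

**Definition 2.1 (GIRG).** Let $\mathcal X_n\subset\mathbb R^d$ be a cube of volume $n$. We also allow the corresponding torus, where $x-y$ denotes the shortest displacement. The vertices $i\in[n]$ of $G_n$ have i.i.d. uniform positions $x_i\in\mathcal X_n$ and, independently, i.i.d. weights $W_i^{(n)}\ge1$. Given these, the pairs $\{i,j\}$ are joined independently with probabilities $p_{ij}$. Each $p_{ij}$ is a measurable function of $x_i$, $x_j$ and the whole vector of weights. Edges receive i.i.d. lengths distributed as $L$.

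**Definition 2.2 (Infinite model).** The vertex set of $\mathcal G$ is either $\mathbb Z^d$, or a unit-intensity Poisson process on $\mathbb R^d$ with a point added at the origin. The vertex at the origin is called $o$. Vertices have i.i.d. weights $W_x$, distributed as $W\ge1$. Given these, the pairs $\{x,y\}$ are joined independently with probability $h(x-y,W_x,W_y)$, where $h$ is measurable and $h(x,w,w')=h(-x,w',w)$. Edges receive i.i.d. lengths distributed as $L$.

**Assumption 2.3 (Weights).** Let $\tau\in(2,3)$. There are slowly varying functions $\ell,\underline\ell,\overline\ell$ and numbers $M_n$ such that $\mathbb P(W>x)=\ell(x)x^{-(\tau-1)}$, $\mathbb P(W^{(n)}>M_n)=o(1/n)$, and

$$\underline\ell(x)\le x^{\tau-1}\,\mathbb P(W^{(n)}>x)\le\overline\ell(x)\qquad\text{for }1\le x\le M_n.$$

**Assumption 2.4 (Connection probabilities).** There are $\alpha>1$ and $b,C>0$, and for every $\kappa>0$ a constant $c_\kappa>0$, with the following property. In $\mathcal G$ and in $G_n$, the connection probability $p$ of two vertices with weights $w,w'$ at Euclidean distance $r>0$ satisfies

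$$c_\kappa (ww')^{-\kappa}\,\mathbf 1\{r^d\le b\,ww'\}\ \le\ p\ \le\ C\,(ww'/r^d)^{\alpha}.\tag{2.1}$$

In $G_n$ we require this only for $w,w'\le M_n$.

**Assumption 2.5 (Limiting probabilities).** There is a coupling into i.i.d. pairs $(W_i^{(n)},W_i)$, independent of the positions, such that $W_i$ is distributed as $W$, $W_1^{(n)}-W_1\to0$ in probability, and for every $R$,

$$\frac1n\sum_{i\ne j}\mathbb E\Big[\big|p_{ij}-h(x_i-x_j,W_i,W_j)\big|\,\mathbf 1\{\|x_i-x_j\|\le R\}\Big]\longrightarrow0.\tag{2.2}$$

**Definition 2.6 (Distance and explosion time).** The length of a path is the sum of the lengths of its edges. We write $d_L(x,A)$ for the infimum of the lengths of the paths from $x$ to a vertex set $A$. The explosion time of a vertex $x$ of $\mathcal G$ is

$$Y(x):=\inf\{s:\ d_L(x,y)\le s\text{ for infinitely many }y\}.$$

Equivalently, $Y(x)$ is the limit of the distance from $x$ to its $k$-th closest vertex. We put $Y:=Y(o)$ and $\theta:=\mathbb P(Y<\infty)$.

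### Results

**Theorem 2.7 (Distances in GIRG).** *Let Assumptions 2.3–2.5 hold with Poisson vertex set in $\mathcal G$, and let $\mathbf I(L)<\infty$. Then $\theta>0$. The largest component $\mathcal C_{\max}$ of $G_n$ satisfies $|\mathcal C_{\max}|/n\to\theta$ in probability, and the second largest has size $o(n)$ in probability. If $v_n^1,v_n^2$ are independent uniform vertices of $\mathcal C_{\max}$, then*

$$d_L(v_n^1,v_n^2)\ \xrightarrow{\ d\ }\ \widehat Y^{(1)}+\widehat Y^{(2)},$$

*where $\widehat Y^{(1)},\widehat Y^{(2)}$ are independent copies of $Y$ conditioned to be finite.*

In SFP, the sites of $\mathbb Z^d$ have i.i.d. weights $\widetilde W_x\ge1$ whose tail is regularly varying with index $-(\tilde\tau-1)$. Nearest neighbours are always joined. Given the weights, other pairs are joined independently with probability $1-\exp(-\lambda\widetilde W_x\widetilde W_y\|x-y\|^{-\tilde\alpha})$, where $\lambda>0$.

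**Theorem 2.8 (Distances in SFP).** *Let $\tilde\alpha>d$, $\tilde\alpha(\tilde\tau-1)/d\in(1,2)$ and $\mathbf I(L)<\infty$. Almost surely, $d_L(x,y)\le Y(x)+Y(y)<\infty$ for all $x,y\in\mathbb Z^d$. As $\|v\|\to\infty$,*

$$d_L(o,v)-Y(o)-Y(v)\xrightarrow{\ \mathbb P\ }0\qquad\text{and}\qquad (Y(o),Y(v))\xrightarrow{\ d\ }(Y^{(1)},Y^{(2)}),$$

*where $Y^{(1)},Y^{(2)}$ are independent copies of $Y$.*

Hyperbolic random graphs are treated in Theorem 8.1.

### 2.1. Discussion

*Comparison with the hypotheses of [14].* Theorem 2.8 contains [14, Theorem 2.14]. We check that Theorem 2.7 contains [14, Theorem 2.12] and its threshold version [14, Proposition 9.5]. The tail conditions on the weights are the same.

In [14], $p$ is bounded above by a multiple of $1\wedge(ww'/r^d)^\alpha$ and below by a multiple of

$$e^{-a(\log w)^\gamma-a(\log w')^\gamma}\wedge(ww'/r^d)^\alpha,\qquad\gamma<1.$$

In the threshold version, $(ww'/r^d)^\alpha$ is replaced by indicators of the form $\mathbf 1\{r^d\le \mathrm{const}\cdot ww'\}$. Both versions imply (2.1), since $e^{-a(\log w)^\gamma}=w^{-o(1)}$.

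Next, [14] assumes that $p_{ij}-h(x_i-x_j,W_i^{(n)},W_j^{(n)})$ is uniformly $o(1)$ on an event of high probability, for spans and weights in intervals that exhaust $(0,\infty)$ and $[1,\infty)$. The threshold version exempts a set of displacements of vanishing measure. In both versions the difference tends to zero in probability, uniformly in $i,j$, conditionally on $\|x_i-x_j\|\le R$. That event has probability $O(1/n)$, so (2.2) follows in either of two cases:

1. $W^{(n)}\to W$ in total variation. Couple so that $\mathbb P(W_i^{(n)}\ne W_i)\to0$.
2. $W^{(n)}\to W$ in distribution, and $h$ is continuous almost everywhere for the product of Lebesgue measure and two copies of the law of $W$. Couple so that $W_i^{(n)}\to W_i$ almost surely.

Letting $n\to\infty$ in (2.1) then gives (2.1) for $h$ outside a null set, on which we may redefine $h$.

Case 1 is the setting of [14]. Assumption 2.4 there is phrased with convergence in distribution, but the text following it and the proofs use total variation. For merely measurable $h$, convergence in distribution does not tie $G_n$ to $\mathcal G$, because $W^{(n)}$ may live on a set that $W$ does not charge. Finally, we allow $L$ to have an atom at zero, which the non-explosion step [14, Lemma 4.3] excludes.

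*Origins of the ideas.* Climbing through doubly exponentially growing weights along short edges is the method of [10, 13, 14] and originates in [1]. Proposition 3.1 is a simple form of it. Combining a local modification with mass transport is a technique from percolation theory, due to Häggström and Peres [7] and Lyons and Schramm [17]. What is new here is its application to explosion, in Lemma 5.1.

Local convergence of GIRGs is known under other hypotheses [9], and so is the law of large numbers for the giant component [6, 12]. Our second-moment step is in the spirit of [8]. None of these results is used below. Besides elementary probability, we use only the following facts:

- Slowly varying functions are $x^{o(1)}$ [3, Proposition 1.3.6].
- An infinite, locally finite tree contains an infinite path from its root (König's lemma).
- For a unit-intensity Poisson process $\mathcal P$ and measurable $f\ge0$, the Mecke formula $\mathbb E\sum_{y\in\mathcal P}f(y,\mathcal P)=\int\mathbb E f(y,\mathcal P\cup\{y\})\,dy$ holds [16, Theorem 4.1].

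### 2.2. Overview of the proof

We sort heavy vertices into layers of doubly exponentially growing weight. Let $A_k(x)$ be the part of layer $k$ that lies in a suitable ball around $x$. A union bound shows that any two vertices of $A_k(x)$ have a common neighbour in $A_{k+1}(x)$ along very short edges. In $G_n$ the balls eventually cover the whole space, so up to a small error

$$d_L(u,v)\le d_L(u,A_k(u))+d_L(v,A_k(v)).$$

Mass transport shows that $\limsup_k d_L(o,A_k(o))\le Y$ in $\mathcal G$. For the lower bound, a path from $u$ to $v$ must leave a large ball around each of them, and the time needed to leave increases to $Y$ with the radius. Both bounds involve only local quantities, so a coupling in balls of fixed radius transfers them between $G_n$ and $\mathcal G$.

### 2.3. Structure of the paper

Section 3 states three propositions and derives Theorem 2.7 from them. Sections 4–6 prove the propositions. Sections 7 and 8 treat SFP and HRG.

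## 3. Layers and key propositions

Assume (1.1) and the assumptions of Section 2. Statements about $\mathcal G$ apply to both vertex sets and use only the assumptions on $W$ and $h$.

Since $p\le1$, we may decrease $\alpha$ in (2.1) and assume $1<\alpha<\tau-1$. Then

$$\mathbb E[W^\alpha]<\infty,\qquad\sup_n\mathbb E\big[(W^{(n)})^\alpha\,\mathbf 1\{W^{(n)}\le M_n\}\big]<\infty.\tag{3.1}$$

Summing or integrating the upper bound in (2.1) gives, in $\mathcal G$ and for $r\ge1$,

$$\mathbb E\big[\#\{\text{edges of span}>r\text{ with an endpoint in }B(o,R)\}\big]\le C_R\,r^{-d(\alpha-1)}.\tag{3.2}$$

In particular, all degrees in $\mathcal G$ are almost surely finite.

Fix $\beta>1$ with $\beta^3(\tau-1)<2$, and define $\eta>0$ by $6\eta=2/\beta-\beta(\tau-1)$. For a large constant $K$ and $j\ge0$, put

$$w_j:=K^{\beta^j},\qquad r_j:=w_j^{2/d},\qquad t_j:=F_L^{(-1)}(w_j^{-\eta}).$$

We avoid the countably many $K$ for which some $w_j$ is an atom of $W$. By definition, $\mathbb P(L\le t_j)\ge w_j^{-\eta}$. Since $\log\log w_j^{\eta}$ is affine in $j$, the integral test and (1.1) give $\sum_jt_j<\infty$. In particular, $\mathbb P(L<\rho)>0$ for every $\rho>0$. Set

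$$\varepsilon_k:=\sum_{j\ge k}t_j,\qquad\delta_k:=\sum_{j\ge k}w_j^{-\eta}.$$

Then $\varepsilon_k\to0$ and $\sum_k\delta_k<\infty$.

In either graph, *layer* $V_j$ is the set of vertices with weight in $(w_j,w_{j+1}]$, and $A_j(y):=V_j\cap B(y,r_j)$. Let $E_j(y)$ be the following event:

> Any two vertices of $A_j(y)$, possibly equal, have a common neighbour in $V_{j+1}\cap B(y,r_j)$ that is joined to both by edges of length at most $t_j$.

This neighbour lies in $A_{j+1}(y)$. In $G_n$, let $m=m(n)$ be the least index with $r_m\ge\sqrt d\,n^{1/d}$. Then $A_m(y)=V_m$ for every $y\in\mathcal X_n$, and the event $E_m(y)=:E_m$ does not depend on $y$. From now on, $u$ and $v$ are independent uniform vertices of $G_n$.

**Proposition 3.1 (Hubs are close to each other).** *If $K$ is large enough, then:*

*(a) In $\mathcal G$, $\mathbb P(o\in V_j)>0$ and $\mathbb P(E_j(o)^c\mid W_o)\le w_j^{-\eta}$ for all $j\ge1$.*

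*(b) In $G_n$, for all large $n$, $\mathbb P(E_j(u)^c)\le w_j^{-\eta}$ for $1\le j\le m$.*

We fix such a $K$.

**Proposition 3.2 (Hubs are reached by the explosion time).** *We have $\theta>0$. Almost surely in $\mathcal G$:*

*(a) $Y<\infty$ if and only if the component of $o$ is infinite.*

*(b) $\limsup_{k\to\infty}d_L(o,A_k(y))\le Y$ for every $y\in\mathbb R^d$.*

For a vertex $x$, let $N_R(x)$ be the rooted graph formed by the vertices in $B(x,R)$ and all edges incident to them, together with their other endpoints. We record the edge lengths, the layers of the vertices and their positions relative to $x$.

**Proposition 3.3 (Local coupling).** *Fix $R$. As $n\to\infty$, the pair $(N_R(u),N_R(v))$ converges in total variation to two independent copies of $N_R(o)$ in the Poisson model, and whp the two graphs share no vertex. On the lattice, the same holds for $(N_R(o),N_R(v))$ as $\|v\|\to\infty$.*

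We apply this to two functions of $N_R(x)$. The first is the *exit time* $\sigma_R(x)$, the $L$-distance from $x$ to the vertices outside $B(x,R)$. In $\mathcal G$ a set of vertices is infinite exactly when it is unbounded, so

$$\sigma_R(o)\uparrow Y\qquad\text{as }R\to\infty.\tag{3.3}$$

If $N_R(x)$ and $N_R(y)$ share no vertex, a path from $x$ to $y$ contains disjoint segments that exit the two balls. Hence in that case

$$d_L(x,y)\ge\sigma_R(x)+\sigma_R(y).\tag{3.4}$$

The second function is $T_{k,R}(x)$, the distance from $x$ to $A_k(x)$ using only paths in $N_R(x)$. It decreases to $T_k(x):=d_L(x,A_k(x))$ as $R\to\infty$.

**Proof of Theorem 2.7 subject to Propositions 3.1–3.3.** Superscripts $(1),(2)$ denote independent copies of variables attached to $o$ in $\mathcal G$. Let $s\ge0$.

*Lower bound on the distance.* By (3.4) and Proposition 3.3,

$$\limsup_n\mathbb P(d_L(u,v)\le s)\le\mathbb P(\sigma_R^{(1)}+\sigma_R^{(2)}\le s),\qquad\limsup_n\mathbb P(d_L(u,v)<\infty)\le\mathbb P(\sigma_R(o)<\infty)^2 .$$

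Let $R\to\infty$. The component of $o$ is infinite exactly when all $\sigma_R(o)$ are finite. So (3.3) and Proposition 3.2(a) give

$$\limsup_n\mathbb P(d_L(u,v)\le s)\le\mathbb P(Y^{(1)}+Y^{(2)}\le s),\qquad\limsup_n\mathbb P(d_L(u,v)<\infty)\le\theta^2.\tag{3.5}$$

*Upper bound on the distance.* Fix $k\ge1$ and let $n$ be large. With probability at least $1-\delta_k$, all of $E_k(u),\dots,E_m(u)$ hold. Then every vertex of $A_k(u)$ is within distance $t_k+\dots+t_{m-1}$ of $V_m$, and any two vertices of $V_m$ are within distance $2t_m$. The same applies to $v$. So with probability at least $1-2\delta_k$,

$$d_L(u,v)\le T_k(u)+T_k(v)+2\varepsilon_k .$$

Since $T_k\le T_{k,R}$, Proposition 3.3 gives

$$\liminf_n\mathbb P(d_L(u,v)\le s)\ge\mathbb P\big(T_{k,R}^{(1)}+T_{k,R}^{(2)}+2\varepsilon_k<s\big)-2\delta_k .$$

Let $R\to\infty$ and then $k\to\infty$. By Proposition 3.2(b) and Fatou's lemma, the left-hand side is at least $\mathbb P(Y^{(1)}+Y^{(2)}<s)$. With (3.5), this shows that at every continuity point $s$ of the limit,

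$$\mathbb P(d_L(u,v)\le s)\longrightarrow\mathbb P(Y^{(1)}+Y^{(2)}\le s).\tag{3.6}$$

*The giant component.* Let $X_n:=|\mathcal C_{\max}|/n$, and let $Q_n$ be the sum of $(|\mathcal C|/n)^2$ over the other components $\mathcal C$. On $E_m$, the vertices connected to $V_m$ all lie in one component. Hence

$$\mathbb E X_n\ge\mathbb P(E_m\text{ holds and }u\text{ is connected to }V_m)\ge\mathbb P(T_{k,R}(u)<\infty)-\delta_k .$$

Letting $n$, $R$ and $k$ tend to infinity in this order gives $\liminf_n\mathbb EX_n\ge\theta$. Also $\mathbb E[X_n^2+Q_n]=\mathbb P(d_L(u,v)<\infty)$. By (3.5),

$$\mathbb E\big[(X_n-\theta)^2+Q_n\big]=\mathbb P(d_L(u,v)<\infty)-2\theta\,\mathbb EX_n+\theta^2\le o(1).$$

This proves the statements on component sizes.

Finally, let $\varphi_n\in[0,1]$ be the fraction of ordered pairs in $\mathcal C_{\max}$ at distance at most $s$. Then

$$\mathbb P(d_L(u,v)\le s)=\mathbb E[X_n^2\varphi_n]+O(\mathbb EQ_n)=\theta^2\,\mathbb P\big(d_L(v_n^1,v_n^2)\le s\big)+o(1).$$

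Dividing (3.6) by $\theta^2=\mathbb P(Y^{(1)}<\infty,\,Y^{(2)}<\infty)$ completes the proof. ∎

## 4. Connecting hubs: Proof of Proposition 3.1

We prove (a) and (b) together. In $\mathcal G$ we condition on $W_o$, and in $G_n$ on $u$ and its position. Call the vertex $o$ or $u$ the *centre*. Every inequality below that holds for large $w_j$, uniformly in $n$, holds for all $j$ once $K$ is large.

*The layers are not too small.* Since $W$ is unbounded and $W^{(n)}\to W$ in distribution, $M_n\to\infty$. Then $M_n^{-(\tau-1)}\underline\ell(M_n)=o(1/n)$ gives $M_n\ge n^{1/(\tau-1)-o(1)}$. By the minimality of $m$ and the choice of $\beta$, for large $n$,

$$w_{m+2}=w_{m-1}^{\beta^3}\le(d^{d/2}n)^{\beta^3/2}\le M_n .$$

So Assumptions 2.3 and 2.4 apply to all layers up to $V_{m+1}$. Subtracting two tail probabilities shows that a vertex belongs to $V_i$ with probability at least $w_i^{-(\tau-1)-o(1)}$, where $i\le m+1$ in $G_n$. In particular, $\mathbb P(o\in V_i)>0$.

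Let $B$ be the ball of radius $r_j$ around the centre. Let $Z$ be the number of vertices of $V_{j+1}\cap B$ other than the centre. It is binomial or Poisson, with some mean $\mu$. The ball contains on average at least $c\,r_{j-1}^d=c\,w_j^{2/\beta}$ vertices besides the centre. In $G_n$ this holds because $B\cap\mathcal X_n$ contains a cube of side $r_{j-1}/\sqrt d\le n^{1/d}$. Therefore

$$\mu\ge w_j^{2/\beta-\beta(\tau-1)-o(1)}\ge2w_j^{5\eta},$$

and $\mathbb P(Z<\mu/2)\le4/\mu$ by Chebyshev's inequality.

*Common neighbours.* Condition on all positions and weights. If $x\in V_j\cap B$ and $z\in V_{j+1}\cap B$, then

$$\|x-z\|^d\le2^dw_j^2\le b\,w_jw_{j+1},$$

and both weights are at most $w_j^{\beta^2}$. By (2.1) with a small $\kappa$, the edge $xz$ is present with probability at least $w_j^{-\eta}$. So it is present with length at most $t_j$ with probability at least $w_j^{-2\eta}$.

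Given two vertices of $V_j\cap B$, each of the $Z$ candidates is thus a suitable common neighbour with probability at least $w_j^{-4\eta}$, independently of the other candidates. The expected number of ordered pairs of vertices in $B$ is at most $Cw_j^4$. Hence $E_j$ fails with probability at most

$$4/\mu+Cw_j^4\,(1-w_j^{-4\eta})^{\mu/2}\le2w_j^{-5\eta}+Cw_j^4\exp(-w_j^{\eta})\le w_j^{-\eta}.\qquad∎$$

## 5. Explosion leads to the hubs: Proof of Proposition 3.2

We work in $\mathcal G$. The *mass transport principle* states that

$$\mathbb E\sum_yf(o,y)=\mathbb E\sum_yf(y,o)\tag{5.1}$$

for every measurable $f(x,y)=f(x,y;\mathcal G)\ge0$ that is unchanged when $x$, $y$ and the graph are translated together. On $\mathbb Z^d$ it follows from $\mathbb Ef(0,y)=\mathbb Ef(-y,0)$. In the Poisson case, the Mecke formula turns the sum over $y\ne o$ into an integral with a vertex added at $y$, and the same translation applies.

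A *ladder* is an infinite path $(z_j)_{j\ge k}$ such that, for all $j\ge k$,

$$z_j\in V_j,\qquad\|z_{j+1}-z_j\|\le2r_j,\qquad L_{z_jz_{j+1}}\le t_j .$$

Its length is at most $\varepsilon_k$. Let $\Gamma_k$ be the set of vertices of $V_k$ at which a ladder starts. If $o\in V_k$ and all $E_j(o)$ with $j\ge k$ hold, we can build a ladder from $o$ step by step, with $z_j\in A_j(o)$. By Proposition 3.1(a),

$$\mathbb P(o\in\Gamma_k\mid o\in V_k)\ge1-\delta_k .\tag{5.2}$$

Since $Y\le\varepsilon_k$ on $\{o\in\Gamma_k\}$, taking $k$ large shows that $\theta>0$.

Let $\mathcal G'$ be $\mathcal G$ with $o$ deleted, and let $d_L'$ and $\Gamma_k'\subseteq\Gamma_k$ be the corresponding objects in $\mathcal G'$. The weight $W_o$ is independent of $\mathcal G'$. Given both, the edges at $o$ and their lengths are independent. A ladder visits each layer at most once, so

$$\Gamma_k\setminus\{o\}=\Gamma_k'\qquad\text{whenever }o\in V_k.\tag{5.3}$$

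The following lemma is the heart of the proof.

**Lemma 5.1.** *Fix $\rho\in(0,\infty]$. Almost surely, every vertex $x\neq o$ for which $D_x:=\{y:d_L'(x,y)<\rho\}$ is infinite satisfies $d_L(x,\Gamma_k)<3\rho$ for all large $k$.*

*Proof.* Fix $k$. Call $z\in\Gamma_k$ the *gate* of a vertex $y$ if there is a path from $y$ to $\Gamma_k$ of length less than $2\rho$, and every such path first meets $\Gamma_k$ at $z$. Each vertex has at most one gate, so (5.1) gives

$$\mathbb E\,\#\{y:\ o\text{ is the gate of }y\}=\mathbb P(o\text{ has a gate})\le1.\tag{5.4}$$

Let $S_k$ be the event that $\mathcal G'$ has a vertex $x$ with

$$W_x\le w_k,\qquad\|x\|^d\le b\,w_k,\qquad|D_x|=\infty,\qquad d_L'(x,\Gamma_k')\ge3\rho.\tag{5.5}$$

We claim that $\mathbb P(S_k)\le\delta_k$. Suppose not. As $S_k$ is independent of $W_o$, (5.2) shows that $S_k\cap\{o\in\Gamma_k\}$ has positive probability. This event is determined by $\mathcal G'$, $W_o$, and the edges between $o$ and $V_{k+1}$ with their lengths. Condition on these data, and let $x$ be the lexicographically first of the finitely many vertices satisfying (5.5).

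Since $x\notin V_{k+1}$, the pair $\{o,x\}$ has not been examined. Since $\|x\|^d\le b\,W_xW_o$, (2.1) shows that with positive probability this pair is an edge of length less than $\rho$.

When that happens, $o$ is the gate of every $y\in D_x$. Indeed, $y$ is joined to $o\in\Gamma_k$ through $x$ by a path of length less than $2\rho$. Suppose some path from $y$ of length less than $2\rho$ first met $\Gamma_k$ at $z\ne o$. Its part up to $z$ would avoid $o$, and $z\in\Gamma_k'$ by (5.3). This would give $d_L'(x,\Gamma_k')<3\rho$, contrary to (5.5).

So with positive probability $o$ is the gate of infinitely many vertices. This contradicts (5.4) and proves the claim.

By the Borel–Cantelli lemma, only finitely many $S_k$ occur. Any given vertex satisfies the first two conditions in (5.5) for all large $k$. If $D_x$ is infinite, the last condition must therefore fail for all large $k$. The lemma follows since $d_L(x,\Gamma_k)\le d'_L(x,\Gamma'_k)$. ∎

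**Proof of Proposition 3.2.** We work on the almost sure event that all degrees are finite and that Lemma 5.1 holds for $\rho=\infty$ and all rational $\rho>0$.

(a) If $Y<\infty$, the component of $o$ is infinite. Conversely, if it is infinite, König's lemma gives an infinite path from $o$. Lemma 5.1 with $\rho=\infty$ applies to the second vertex of this path. Hence $d_L(o,\Gamma_k)<\infty$ for some $k$, and $Y\le d_L(o,\Gamma_k)+\varepsilon_k<\infty$.

(b) We may assume $Y<\infty$. Let $s>Y$ and let $\rho>0$ be rational. The finite paths from $o$ of length less than $s$ form an infinite, locally finite tree. So there is an infinite path from $o$ of length at most $s$. Choose $x\ne o$ so far along it that the remaining part has length less than $\rho$. Then $D_x$ is infinite.

By Lemma 5.1, we can pick $k$ with $\varepsilon_k<\rho$ and a ladder $(z_j)_{j\ge k}$ with $d_L(o,z_k)<s+3\rho$. Thus $d_L(o,z_j)<s+4\rho$ for all $j\ge k$. For any $y\in\mathbb R^d$,

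$$\|z_j-y\|\le\|z_k-y\|+2\sum_{i<j}r_i=o(r_j),$$

so $z_j\in A_j(y)$ for all large $j$. Hence $\limsup_jd_L(o,A_j(y))\le s+4\rho$. Now let $s\downarrow Y$ and $\rho\downarrow0$. ∎

## 6. Coupling of neighbourhoods: Proof of Proposition 3.3

Fix $S\ge R+1$. Let $H_S(x)$ be the subgraph induced on $B(x,S)$, recorded in the same way as $N_R(x)$. We show two facts.

1. The balls $B(u,S)$ and $B(v,S)$ are whp disjoint, and $(H_S(u),H_S(v))$ converges in total variation to two independent copies of $H_S(o)$.
2. An edge joins $B(u,R)$ to the complement of $B(u,S)$ with probability at most $C_R(S-R)^{-d(\alpha-1)}+o(1)$. The same holds around $v$, and around $o$ in $\mathcal G$.

In the absence of such an edge, $N_R$ can be read off from $H_S$. So the proposition follows by letting $S\to\infty$ last.

In $\mathcal G$, the second fact is (3.2). On the lattice, with $u=o$, the first holds exactly once $\|v\|>2S$. It remains to treat $G_n$.

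Condition on $x_i$, $x_j$ and all weights. Then $x_i\in B(u,a)$ with probability at most $C_a/n$, because either $u\in\{i,j\}$ or $x_u$ is an independent uniform point. Hence, for nonnegative functions $f_{ij}$ of $x_i$, $x_j$ and the weights,

$$\mathbb E\sum_{i\ne j}f_{ij}\,\mathbf 1\{x_i\in B(u,a)\}\le\frac{C_a}n\sum_{i\ne j}\mathbb Ef_{ij}.\tag{6.1}$$

For the second fact, note that whp all weights are at most $M_n$. Apply (6.1) with $a=R$ and

$$f_{ij}=p_{ij}\,\mathbf 1\{\|x_i-x_j\|>S-R,\ W_i^{(n)}\le M_n,\ W_j^{(n)}\le M_n\}.$$

By (2.1) and (3.1), $\mathbb Ef_{ij}\le Cn^{-1}(S-R)^{-d(\alpha-1)}$, which gives the bound.

For the first fact, build a graph $\widehat G_n$ on the same positions, with weights $W_i$ and connection probabilities $h(x_i-x_j,W_i,W_j)$. For each pair, use the same uniform variable to decide the edge in both graphs, and use the same length. By (6.1) and (2.2), the expected number of pairs in $B(u,S)$ that are an edge in exactly one of the graphs tends to zero. The ball contains $O(1)$ vertices on average. Each of them whp lies in the same layer in both graphs, since no $w_j$ is an atom of $W$. The same holds around $v$, so we may replace $G_n$ by $\widehat G_n$.

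Whp the two balls are disjoint and avoid the boundary of the cube. Condition on such $u,v$ and their positions. The number of other vertices in the two balls is binomial, and it converges in total variation to a Poisson variable whose mean is their total volume. Given this number, the points are i.i.d. uniform in the union of the balls. So the two point sets converge in total variation to independent unit-intensity Poisson processes. Weights, edges and lengths are then added by the same rule as in $\mathcal G$, independently in the two balls. ∎

## 7. Extension to scale-free percolation

**Proof of Theorem 2.8.** Put $\alpha=\tilde\alpha/d$ and $W_x=\widetilde W_x^{1/\alpha}$. Then $W$ satisfies Assumption 2.3 with $\tau-1=\alpha(\tilde\tau-1)\in(1,2)$. The connection probability is $1-\exp(-\lambda(ww'/r^d)^\alpha)$ for $r>1$, and $1$ for $r=1$, so (2.1) holds with $b=1$. Thus SFP is a lattice model $\mathcal G$.

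The graph is connected. By Proposition 3.2 and translation invariance, almost surely every $x$ satisfies

$$\limsup_kd_L(x,A_k(o))\le Y(x)<\infty .$$

By Proposition 3.1(a) and the Borel–Cantelli lemma, $E_k(o)$ holds for all large $k$. For such $k$,

$$d_L(x,y)\le d_L(x,A_k(o))+2t_k+d_L(y,A_k(o)).$$

Letting $k\to\infty$ gives $d_L(x,y)\le Y(x)+Y(y)$.

Now fix $R$. By (3.4) and Proposition 3.3, whp as $\|v\|\to\infty$,

$$0\le Y(o)+Y(v)-d_L(o,v)\le\big(Y(o)-\sigma_R(o)\big)+\big(Y(v)-\sigma_R(v)\big).$$

The two brackets have the same law, which does not depend on $v$. By (3.3) they tend to zero in probability as $R\to\infty$. This proves the first limit. It also proves the second, since $(\sigma_R(o),\sigma_R(v))$ converges to two independent copies of $\sigma_R(o)$ by Proposition 3.3. ∎

## 8. Hyperbolic random graphs

Let $\alpha_H\in(1/2,1)$, $C_H\in\mathbb R$ and $R_n=2\log n+C_H$. Place $n$ independent points in the hyperbolic disc of radius $R_n$. Each has a uniform angle and an independent radius with density proportional to $\sinh(\alpha_Hr)$. Two points at hyperbolic distance $D$ are joined independently with probability

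$$p=\big(1+e^{(D-R_n)/(2T_H)}\big)^{-1},$$

or with $p=\mathbf 1\{D\le R_n\}$ in the threshold model. We take $T_H\in(0,1)$, which is the hypothesis $\alpha=1/T_H>1$ of [14].

**Theorem 8.1.** *If $\mathbf I(L)<\infty$, the conclusions of Theorem 2.7 hold for both models. The limit $\mathcal G$ has $d=1$, $\mathbb P(W>x)=x^{-2\alpha_H}$ for $x\ge1$, and*

$$h(\Delta,w,w')=(1+q^{1/T_H})^{-1}\quad\text{or}\quad\mathbf 1\{q\le1\},\qquad\text{where } q:=\frac{\pi e^{C_H/2}|\Delta|}{ww'}.$$

*Proof.* We verify Assumptions 2.3–2.5 in the coordinates of [4]. Put $N=e^{R_n/2}=ne^{C_H/2}$. A point with angle $\phi$ and radius $r$ gets position $n\phi/(2\pi)$ on the circle of length $n$, and weight $w=Ne^{-r/2}\in[1,N]$. Integrating the radial density gives

$$\mathbb P(W^{(n)}>x)=x^{-2\alpha_H}\Big(\frac{1-(x/N)^{2\alpha_H}}{1-N^{-2\alpha_H}}\Big)^2,\qquad1\le x\le N.$$

So $W^{(n)}\to W$ in distribution. Assumption 2.3 holds with $\tau=2\alpha_H+1$, $M_n=N/2$, $\underline\ell=1/4$ and $\overline\ell=1$.

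Take two points with radii $r,r'$, weights $w,w'$ and displacement $\Delta$, where $|\Delta|\le n/2$. The hyperbolic law of cosines reads

$$\cosh D=\cosh(r-r')+2\sin^2(\pi\Delta/n)\sinh r\sinh r'.$$

In terms of the weights, it becomes

$$J:=2e^{-R_n}\cosh D=\frac{w^4+w'^4}{(Nww')^2}+\Big(\frac{N\sin(\pi\Delta/n)}{ww'}\Big)^2\Big(1-\frac{w^4}{N^4}\Big)\Big(1-\frac{w'^4}{N^4}\Big).\tag{8.1}$$

Moreover, $J/2\le e^{D-R_n}\le J$ and $J-e^{D-R_n}\le N^{-2}$.

Let $w,w'\le N/2$. Since $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$, (8.1) gives

$$q^2/4\le J\le q^2+1/2.$$

If $q\le1/2$, then $D<R_n$ and $p\ge1/2$. For all $q$ we have $p\le e^{-\alpha(D-R_n)/2}\le(q^2/8)^{-\alpha/2}$, where $\alpha=1/T_H$, or $\alpha=2$ in the threshold model. This is (2.1) for $G_n$, and $h$ satisfies (2.1) by inspection.

Finally, couple the weights so that $W_i^{(n)}\to W_i$ almost surely. For fixed $\Delta$, (8.1) gives $e^{D-R_n}\to q^2$, with $q$ evaluated at the limiting weights. Hence $p\to h$ unless $q=1$, which happens only for a null set of $\Delta$. Dominated convergence gives (2.2). ∎
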